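\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\V{\mathbf{V}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\IR{\mathbf{I}\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\UU{\mathbb{U}}
\newcommand\KK{\mathbb{K}}
\newcommand\MM{\mathbb{M}}
\newcommand\FF{\mathbb{F}}
\newcommand\WW{\mathbb{W}}
\newcommand\BB{\mathbb{B}}
\newcommand\kw[1]{\mathtt{#1}}
\newcommand\Eval[1]{\llbracket #1\rrbracket}
\newcommand\up{\mathord{\uparrow}}
\newcommand\dn{\mathord{\downarrow}}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
\newcommand\ttt{\mathrm{tt}}
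\newcommand\fff{\mathrm{ff}}
\newcommand\pad{\mathrm{pad}}
\newcommand\rd{\mathrm{read}}
\newcommand\quo{\mathrm{quote}}
\newcommand\ev{\mathrm{eval}}
\newcommand\Def{\mathrm{Def}}
\newcommand\ret{\kw{ret}\,}
\newcommand\bind[2]{\kw{do}\;#1\leftarrow #2;\;}
\newcommand\ite[3]{\kw{if}\;#1\;\kw{then}\;#2\;\kw{else}\;#3}
\newcommand\ISP{ISPCF$^+$}

\title{A Universal Type for Statistical Programming Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the domain-theoretic semantics of the statistical programming language ISPCF has a universal type. Every type, however deeply it nests functions and distributions, denotes an effectively given continuous domain, and is a computable retract of a single type, made of a partial bit stream and a random Markov kernel. It follows that, after adding finitely many computable constants, the definable elements of every type are exactly the computable ones, and the semantics is fully abstract. This is the analogue of Plotkin's universality theorem for PCF in the presence of continuous distributions, soft constraints and exact real numbers. The main ingredient is a randomized quotation operator. It maps a higher-order kernel, Scott-continuously, to a random first-order code from which the kernel is recovered with probability one. We also show that the obvious candidate, distributions on Plotkin's universal domain, is not universal.
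\end{abstract}

\section{Introduction}

This paper determines what a statistical programming language can express, at every type, in its domain-theoretic semantics.

Goubault-Larrecq, Jia and Th\'eron \cite{GLJT} introduced ISPCF, a higher-order language with recursion, exact real numbers, continuous distributions and soft constraints, and gave it an adequate semantics in dcpos. They argue through a long series of examples that this semantics is expressive. They do not characterize the elements that programs can denote, and they regard full abstraction for ISPCF itself as probably out of reach \cite[Section~10.3]{GLJT}.

For deterministic languages, such questions have a classical answer. All types are retracts of one universal domain \cite{Scott76,Plotkin78}, and a few computable constants suffice to define all computable elements. This is due to Plotkin \cite{Plotkin77} for PCF, and to Escard\'o \cite{Escardo} in the presence of real numbers. With probabilistic choice, it was long unknown whether higher types even denote continuous domains \cite{JT98}. That was settled recently, for valuations of mass at most $1$, by Chen, Kou and Lyu \cite{CKL} and by Xi, Shen and Zhao \cite{XSZ}. Their results are closure theorems. We go on to obtain a universal domain, which is itself a type, and a definability theorem.

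\paragraph{Contributions.}
Let $D\tau$ be the type of distributions over $\tau$, and let
\[
\kw{u}=\kw{int}\to\kw{bool},\qquad \kw{k}=\kw{int}\to D\kw{u},\qquad \kw{w}=\kw{u}\times D\kw{k}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every type of ISPCF denotes an effectively given continuous domain, and is a computable retract of $\Eval{\kw{w}}$.
\item There is an extension \ISP{} of ISPCF by finitely many computable constants in which an element of any type is definable if and only if it is computable.
\item The semantics is inequationally fully abstract for \ISP.
\end{enumerate}
\end{theorem}

Besides deterministic constants in the style of Plotkin, \ISP{} has a test for positive weight, and two constants
\[
\kw{quote}\colon(\kw{k}\to D\kw{k})\to D\kw{k},\qquad \kw{eval}\colon\kw{k}\to(\kw{k}\to D\kw{k})
\]
that satisfy
\begin{equation}\label{eq:law}
\bind{c}{\kw{quote}\,f}\ret(\kw{eval}\,c)\;=\;\ret f .
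\end{equation}
Most of our work goes into showing that such a pair exists. It is extensional: the distribution of the code $c$ depends only on the denotation of $f$, and does so Scott-continuously.

Full abstraction is claimed for the extension, not for ISPCF itself. The new constants are given by algorithms on approximations, not by rewrite rules. Our proof that the universal domain can be taken to be a \emph{type} uses valuations of unbounded mass, which are those that $\kw{score}$ requires. For subprobability valuations we obtain a universal domain, but not a universal type.

\paragraph{Outline.}
Section~\ref{sec:prelim} contains preliminaries. We then build $\kw{quote}$ in three steps. In Section~\ref{sec:round}, we round kernels to finitely many values, randomly and monotonically. In Section~\ref{sec:unfold}, we assemble the roundings into a random point of a bifinite L-domain. In Section~\ref{sec:pad}, we store that point in a first-order kernel, using one-time pads. Theorem~\ref{thm:main} is proved in Section~\ref{sec:univ}. Section~\ref{sec:limits} deals with first-order distributions and with subprobabilities. We discuss related work in Section~\ref{sec:related} and conclude in Section~\ref{sec:conc}.

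\section{Preliminaries, Challenges}\label{sec:prelim}

\subsection{Domains and valuations}

Our references are \cite{AJ,GHK}. Maps between dcpos are Scott-continuous unless we are in the course of proving so. A \emph{domain} is a pointed, countably based continuous dcpo. We say that $X$ is a \emph{retract} of $Y$ if there are maps $s\colon X\to Y$ and $r\colon Y\to X$ with $r\circ s=\id$.

We write $\V X$ for the dcpo of continuous valuations on $X$ with values in $[0,+\infty]$. This defines a monad, with unit $\eta(x)=\delta_x$ and extension $f^\dagger(\nu)(O)=\int f(x)(O)\,d\nu$. The image of $\nu$ by $f$ is $f[\nu]$. If $X$ is continuous, then $\V X$ is continuous, with a basis of simple valuations \cite[Theorem~IV-9.16]{GHK}. The \emph{splitting lemma} \cite[Section~IV-9]{GHK} states that $\sum_i r_i\delta_{x_i}\le\sum_j s_j\delta_{y_j}$ if and only if there are $t_{ij}\ge0$, vanishing unless $x_i\le y_j$, such that $\sum_j t_{ij}=r_i$ and $\sum_i t_{ij}\le s_j$. Note that $\V X$ has a largest element $\top$, which maps all non-empty open sets to $+\infty$.

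A \emph{random map} is a map $X\to\V Y$ whose values have total mass $1$.

\begin{definition}
A \emph{random encoding} of $X$ in $Y$ consists of a random map $e\colon X\to\V Y$ and a map $d\colon Y\to X$ such that $d[e(x)]=\delta_x$ for every $x\in X$.
\end{definition}
By the monad laws, we then have $d[e^\dagger(\nu)]=\nu$ for every $\nu\in\V X$.

\subsection{Computability}

We use the standard notions \cite{Smyth,Weihrauch}, in the following form. A \emph{presentation} of a dcpo $X$ is a sequence $(O_i)$ of Scott-open sets such that $x\le y$ whenever every $O_i$ that contains $x$ contains $y$. A \emph{name} of $x$ is an enumeration of $\{i\mid x\in O_i\}$. An element is \emph{computable} if it has a computable name. A map $f$ is \emph{computable} if some oracle machine turns names of $x$ into names of $f(x)$. A subset is \emph{semidecidable} if some oracle machine halts exactly on the names of its elements. Such a subset is a union of finite intersections of sets $O_i$, hence is Scott-open.

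\begin{definition}
An \emph{effective domain} is a pointed presented dcpo with a computable sequence of elements $b_i$ and uniformly semidecidable sets $N_i\subseteq\up b_i$, such that $\{b_i\mid x\in N_i\}$ is directed with supremum $x$, for every $x$.
\end{definition}
Since $x\in N_i$ implies $b_i\ll x$, this is indeed a domain, and the sets $N_i$ form a base of its Scott topology. The interval domain $\IR_\bot$ is effective, using rational intervals.

Products and lifted sums are presented in the obvious way. Let $X$ be effective and $Y$ be presented. We present $[X\to Y]$ by the sets $\{f\mid f(b_i)\in O_j\}$. We present $\V X$ by the sets $\{\nu\mid\nu(O)>q\}$, where $q$ is rational and $O$ is a finite union of finite intersections of sets $O_i$.

\begin{fact}\label{fact:comp}
Pairing, projections, injections, case analysis, application, currying, least fixed points, $\eta$ and $(f,\nu)\mapsto f^\dagger(\nu)$ are computable. So are suprema of uniformly computable increasing sequences of maps. Finite products and computable retracts of effective domains are effective.
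\end{fact}
These are routine. For application, $f(x)\in O_j$ if and only if $x\in N_i$ and $f(b_i)\in O_j$ for some $i$. For $f^\dagger$, the integral $\int h\,d\nu$ is the supremum of the sums $2^{-n}\sum_{k=1}^{n2^n}\nu(h>k2^{-n})$. For retracts, take $r(b_i)$ and $s^{-1}(N_i)$. In particular, a map is computable if and only if it is a computable element of the function space, so the choice of the $b_i$ is immaterial. At the types of PCF, this is the notion of computability of \cite{Plotkin77}.

A \emph{bifinite domain} is a pointed dcpo $A$ with idempotent maps $\pi_0\le\pi_1\le\cdots$ whose images $A_n$ are finite and whose supremum is $\id$. Its compact elements are those of $\bigcup_nA_n$, and the \emph{level} of a compact element $c$ is the least $n$ such that $c\in A_n$. It is \emph{effective bifinite} if the compact elements are coded by a decidable set of positive integers, their order is decidable, and $A_n$ can be listed from $n$. It is then an effective domain, presented by the sets $\up c$. Every bifinite domain is effective relative to some oracle. Hence our results also hold with all mentions of computability erased.

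\subsection{ISPCF}

The types of ISPCF \cite[Sections~7 and~8]{GLJT} are built from $\kw{unit}$, $\kw{void}$, $\kw{int}$ and $\kw{real}$ using $\times$, $+$, $\to$ and $D$. The base types denote $\{\bot<*\}$, $\{\bot\}$, $\Z_\bot$ and $\IR_\bot$. The first three constructors denote the product, the lifted sum and the function space. The type $D\tau$ denotes the dcpo of \emph{minimal} valuations on $\Eval\tau$, namely the closure of the simple valuations under directed suprema. This is the whole of $\V\Eval\tau$ when $\Eval\tau$ is continuous, which will turn out to be always the case.

The terms are those of the call-by-name $\lambda$-calculus with products, sums and recursion, together with $\kw{ret}$ and $\kw{do}$, which denote $\eta$ and $\_^\dagger$, and with $\kw{score}$ and $\kw{sample}[\mu]$. We only need $\kw{sample}[\lambda_1]$, where $\lambda_1$ is Lebesgue measure on $[0,1]$. We let $\kw{bool}=\kw{void}+\kw{void}$. This denotes the flat domain $\TT=\{\bot,\ttt,\fff\}$, and we equate $\ttt$ and $\fff$ with the bits $1$ and $0$. We will use the following dcpos throughout:
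\[
\UU=[\Z_\bot\to\TT],\quad \KK=[\Z_\bot\to\V\UU],\quad \MM=\V\KK,\quad \FF=[\KK\to\MM],\quad \WW=\UU\times\MM .
\]
The domains $\Z_\bot$ and $\UU$ are effective bifinite. We regard partial functions from $\Z$ to $\{0,1\}$ as strict elements of $\UU$.

\subsection{Why the classical method does not apply}

Plotkin's arguments rest on bounded joins and on approximations of the identity by maps with finite image. Both are lost with valuations. Bounded pairs of valuations need not have joins, and the subprobability powerdomain does not preserve retracts of bifinite domains (see the introduction of \cite{CKL}). Nor is it enough to add $\V\UU$ as a second universal domain, as we will see in Proposition~\ref{prop:neg}. We therefore replace retractions by random encodings. These are as good as retractions under a $\V$, or to the left of an arrow whose target is a space of valuations.

\section{Rounding valuations}\label{sec:round}

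Let $P$ be a finite poset with $n\ge1$ elements. We equate bounded valuations on $P$ with non-negative vectors in $\R^P$. For every vector $z$, we write $z(A)$ for $\sum_{p\in A}z_p$, and $z\le z'$ means that $z(O)\le z'(O)$ for every upper set $O$. For rational $\eps\in{]0,1]}$, let
\[
\theta_\eps(t)=\max\bigl(\min(t,1/\eps)-\eps,\,0\bigr).
\]
This increases to $t$ as $\eps$ decreases to $0$. We first get rid of large and infinite masses.

\begin{lemma}\label{lem:cap}
There are a map $\Psi\colon\V P\to\V P$ and a rational number $H$ such that, for every $\nu$ and every upper set $O$,
\[
\min(\nu(O),1/\eps)-\eps/2\le\Psi(\nu)(O)\le\min(\nu(O),H).
\]
\end{lemma}
\begin{proof}
Let $h=\eps^2/(2n)$ and $N_p=\eps^{-1}h^{-|\dn p|}$. For every upper set $O$, let
\[
\tilde\nu(O)=\int_{q\in P}\bigl(\chi_O(q)+h\,|\{p\in O\mid p<q\}|\bigr)\,d\nu .
\]
The integrand is monotonic and vanishes outside $O$. Hence $\tilde\nu(O)$ is Scott-continuous in $\nu$, and lies between $\nu(O)$ and $(1+nh)\nu(O)$. We define
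\begin{equation}\label{eq:cap}
\Psi(\nu)(O)=\frac1{1+nh}\,\min_I\bigl(\tilde\nu(O\setminus I)+N(O\cap I)\bigr),
\end{equation}
where $I$ ranges over the lower sets. This is Scott-continuous in $\nu$, too.

If $\nu$ is bounded, then $\tilde\nu$ is the vector with coordinates $\tilde\nu_p=\nu_p+h\sum_{q>p}\nu_q$. For $p<q$, we have $\tilde\nu_p\ge h\,\nu(\up q)\ge h\,\tilde\nu_q$ and $hN_q\ge N_p$. Therefore $\{p\mid\tilde\nu_p\ge N_p\}$ is a lower set, and the minimum in (\ref{eq:cap}) is $\sum_{p\in O}\min(\tilde\nu_p,N_p)$. It follows that $\Psi(\nu)$ is a valuation for bounded $\nu$, hence for all $\nu$ by taking directed suprema.

The choices $I=\emptyset$ and $I=P$ give the upper bound, with $H=N(P)$. Every term of the minimum is at least $\min(\nu(O),1/\eps)$, and dividing that number by $1+nh$ decreases it by at most $nh/\eps=\eps/2$.
\end{proof}

Next we round. The idea of adding noise along the generators of the order comes from \cite{CKL}. What we need in addition is an upper bound on the result of the same shape as the lower bound.

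\begin{lemma}\label{lem:round}
From $P$ and $\eps$, one can compute a rational $\eps'\in{]0,\eps]}$, a finite set $Q$ of rational simple valuations on $P$, and a computable random map $\rho\colon\V P\to\V Q$ such that
\begin{equation}\label{eq:sandwich}
\theta_\eps(\nu(O))\le z(O)\le\theta_{\eps'}(\nu(O))
\end{equation}
for every $\nu$, every $z$ in the support of $\rho(\nu)$, and every upper set $O$.
\end{lemma}
\begin{proof}
Let $\mu=\Psi(\nu)$, $a=2n(n+2)$, $\kappa=a(n^2+1)$ and $t_k=\kappa^{-k}\eps/2$. Call a lower set $S$ \emph{ample} if $\mu(P\setminus S)\le t_{|S|}$. The set $P$ is ample. If $S$ and $S'$ are ample and incomparable, and $k=|S\cap S'|$, then $\mu(P\setminus(S\cap S'))\le2t_{k+1}\le t_k$. Hence there is a least ample set $S=S(\mu)$, and it grows with $\mu$. Let $k=|S|$ and $t=t_k$.

\emph{The construction.} If $k=0$, let $z=0$. Otherwise, define $u\in\Z^S$ by $u_p=n$ if $p$ is maximal in $S$, and $u_p=-1$ if not. Let $G$ consist of the vectors $\delta_p$ with $p\in S$, and $\delta_q-\delta_p$ with $p<q$ in $S$. Draw independent numbers $\xi_v$, $v\in G$, uniformly in $[0,1[$, and let
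\[
y=\mu_{|S}+\mu(P\setminus S)\,\mathbf 1_S-at\,u,\qquad
z=t\,\Bigl\lfloor y/t+\sum_{v\in G}\xi_vv\Bigr\rfloor .
\]
The floor is taken coordinatewise, and $z$ is extended by $0$ outside $S$. We let $\rho(\nu)$ be the law of $z$.

\emph{The bounds.} Each coordinate occurs in at most $n$ vectors of $G$, so
\[
|z_p-(\mu_p-at\,u_p)|\le(n+2)t\qquad(p\in S).
\]
If $p$ is not maximal in $S$, this gives $z_p\ge0$. If $p$ is maximal, then $S\setminus\{p\}$ is not ample, so $\mu_p>(\kappa-1)t$ and $z_p\ge(\kappa-an-n-3)t\ge0$. Hence $z$ is a valuation.

An upper set $O$ that meets $S$ contains a maximal element of $S$, so $1\le u(O\cap S)\le n^2$. The errors above add up to at most $at/2$ on $O$, and $\mu(O)-t\le\mu(O\cap S)\le\mu(O)$. Therefore
\begin{equation}\label{eq:margin}
\mu(O)-t_{k-1}\le z(O)\le\mu(O)-t_k\qquad\text{if }O\cap S\ne\emptyset .
\end{equation}
If $O$ misses $S$, then $z(O)=0$ and $\mu(O)\le t_0$. In all cases, $\mu(O)-\eps/2\le z(O)\le\max(\mu(O)-t_n,0)$. Together with Lemma~\ref{lem:cap}, this gives (\ref{eq:sandwich}) with $\eps'=\min(t_n,1/H)$. We take for $Q$ the set of non-negative vectors of $t_n\Z^P$ of total mass at most $H$.

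\emph{Monotonicity.} Let $\mu\le\mu'$, and use primes for the data attached to $\mu'$. Assume first that $S\subsetneq S'$, so that $k\le k'-1$. For all outcomes $z$ and $z'$, and every upper set $O$ that meets $S$, (\ref{eq:margin}) gives
\[
z(O)\le\mu(O)-t_k\le\mu'(O)-t_{k'-1}\le z'(O).
\]
On the other upper sets $z$ vanishes. Hence $z\le z'$.

Assume now that $S=S'\neq\emptyset$. For every non-empty upper subset $O$ of $S$,
\[
(y+at\,u)(O)=\mu\bigl(O\cup(P\setminus S)\bigr)+(|O|-1)\,\mu(P\setminus S),
\]
which is monotonic in $\mu$. By the splitting lemma, $y'-y$ is a non-negative combination of elements of $G$. It therefore suffices to show that adding $stv$ to $y$, where $s\ge0$ and $v\in G$, increases the law of $z$ on $t\Z^S$ in the stochastic order. Write $\xi_v+s=\xi'_v+m$ with $\xi'_v\in[0,1[$ and $m\in\mathbb N$. Then $\xi'_v$ is uniform and independent of the other variables. Since $v$ has integer coordinates, the new value of $z$ is the old one, computed with $\xi'_v$ in place of $\xi_v$, plus $mtv\ge0$.

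\emph{Continuity.} If $\nu$ is a directed supremum of valuations $\nu_i$, then $\mu_i=\Psi(\nu_i)$ converges to $\mu$ in $\R^P$. Not being ample is an open condition on $\mu$, so $S(\mu_i)=S(\mu)$ eventually. For fixed $S$, the probability of each outcome is continuous in $y$. Indeed $\sum_v\xi_vv$ has a density, since $G$ contains a basis of $\R^S$. Hence $\rho(\nu_i)$ converges to $\rho(\nu)$.

\emph{Computability.} When $\nu$ is simple and rational, the probabilities of the outcomes are volumes of explicit rational polytopes. In general, $\rho(\nu)$ is, on each upper set of $Q$, the supremum of the values $\rho(b)$ over the rational simple valuations $b$ such that $b(O)=0$ or $b(O)<\nu(O)$ for every upper set $O$. Those $b$ can be enumerated from a name of $\nu$.
\end{proof}

\begin{definition}
A \emph{rounding sequence} on a pointed dcpo $X$ consists of finite subsets $\{\bot\}=Q_0\subseteq Q_1\subseteq\cdots$ of $X$ and random maps $k_n\colon X\to\V Q_n$ with the following property. For every $x\in X$, every sequence of points $q_n$ chosen in the supports of the $k_n(x)$ is increasing, with supremum $x$.

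When $X$ is presented, the rounding sequence is \emph{effective} if the elements of $\bigcup_nQ_n$ are uniformly computable, their order is decidable, $Q_n$ can be listed from $n$, and the maps $k_n$ are uniformly computable.
\end{definition}

\begin{lemma}\label{lem:rseq}
Given a rounding sequence, the valuations $k_n(x)$ increase to $\delta_x$ in $\V X$. If it is effective, then $X$ is an effective domain, and every computable $x\in X$ is the supremum of a computable increasing sequence of points $q_n\in Q_n$.
\end{lemma}
\begin{proof}
Every point in the support of $k_n(x)$ is below every point in the support of $k_{n+1}(x)$, and below $x$. Let $O$ be an open neighborhood of $x$. The support of some $k_n(x)$ is included in $O$, since otherwise we could choose all the points $q_n$ outside $O$. This proves the first claim.

For $q\in Q_n$, the set $N_{q,n}=\{x\mid k_n(x)(\up q)>0\}$ is semidecidable and included in $\up q$. The points $q$ such that $x\in N_{q,n}$ for some $n$ form a directed family with supremum $x$, so $X$ is effective. If $x$ is computable, that family is computably enumerable. We extract a cofinal increasing sequence that starts with $\bot$, and repeat its terms as often as needed for the $n$th one to be in $Q_n$.
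\end{proof}

\begin{proposition}\label{prop:round}
For all effective bifinite domains $A$ and $B$, the dcpo $[A\to\V B]$ has an effective rounding sequence.
\end{proposition}
\begin{proof}
For $n\ge1$, list $A_n$ as $a_{n,1},a_{n,2},\ldots$, smaller elements first. Go through the pairs $(n,i)$ in lexicographic order. For each one, apply Lemma~\ref{lem:round} to $B_n$, with a parameter $\eps_{n,i}\le2^{-n}$ that is no larger than any of the numbers $\eps'$ obtained before. This yields $\rho_{n,i}$ and $\eps'_{n,i}$.

Given $f\colon A\to\V B$, let $\nu_{n,i}=\pi_n[f(a_{n,i})]$, and let $z_{n,i}$ be any point in the support of $\rho_{n,i}(\nu_{n,i})$. We view both as valuations on $B$. If $(n,i)$ precedes $(m,j)$ and $a_{n,i}\le a_{m,j}$, then $\nu_{n,i}\le\nu_{m,j}$. Hence, for every open set $O$,
\[
z_{n,i}(O)\le\theta_{\eps'_{n,i}}(\nu_{n,i}(O))\le\theta_{\eps_{m,j}}(\nu_{m,j}(O))\le z_{m,j}(O).
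\]
Let $g_n(a)=z_{n,i}$, where $a_{n,i}=\pi_n(a)$. The displayed inequality shows that $g_n$ is monotonic on $A_n$, hence Scott-continuous on $A$, and that $g_n\le g_{n+1}$. Moreover,
\[
\theta_{2^{-n}}\bigl(\pi_n[f(\pi_n(a))](O)\bigr)\le g_n(a)(O)\le f(a)(O),
\]
so $\sup_ng_n=f$.

Let $Q_n$ consist of the elements of $Q_{n-1}$ and of the finitely many functions defined in this way from monotonic tuples $(z_{n,i})_i$ of elements of the finite sets of Lemma~\ref{lem:round}. Let $k_n(f)$ be the law of $g_n$ when the $z_{n,i}$ are drawn independently according to $\rho_{n,i}(\nu_{n,i})$. Independent products are built from $\eta$ and $\_^\dagger$, so $k_n$ is Scott-continuous and computable. Comparing two elements of $\bigcup_nQ_n$ amounts to comparing finitely many rational numbers.
\end{proof}

\section{Unfolding into an L-domain}\label{sec:unfold}

A bifinite domain $L$ is an \emph{L-domain} if, for every $x\in L$, every non-empty finite set $S$ of compact elements below $x$ has a least upper bound $J(S,x)$ in $\dn x$. Joins thus exist, but only relative to a given upper bound. We show that randomness lets us replace any domain with a rounding sequence by one of these.

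\begin{lemma}\label{lem:cover}
For every finite poset $R$, one can compute a finite poset $\widehat R$ in which all intervals $[c,c']$ are chains, a monotonic surjection $r\colon\widehat R\to R$, and a random map $s\colon R\to\V\widehat R$ such that $r[s(p)]=\delta_p$ for every $p$.
\end{lemma}
\begin{proof}
Let $E$ be the set of pairs $(p,q)$ with $p<q$, let $\widehat R=R\times(\Z/2)^E$, and let $r$ be the first projection. Declare that $(p,g)\le(q,h)$ if there is a path $p=p_0<\cdots<p_k=q$, $k\ge0$, such that $h-g$ is the indicator vector of the set of pairs $(p_{i-1},p_i)$. Concatenating paths shows that this is a partial order.

The path is determined by its endpoints and by $h-g$. Any element between $(p,g)$ and $(q,h)$ splits that unique path in two. Hence the interval is the chain of the $k+1$ points met along it.

Let $s(p)$ be uniform on $r^{-1}(p)$. If $p<q$, adding the basis vector indexed by $(p,q)$ is a bijection from $r^{-1}(p)$ onto $r^{-1}(q)$ that moves every point upwards. Therefore $s(p)\le s(q)$.
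\end{proof}

Call an element $\ell$ of an effective bifinite domain \emph{decidable} if $c\le\ell$ is a decidable property of the compact element $c$.

\begin{proposition}\label{prop:unfold}
Every $X$ with an effective rounding sequence has a computable random encoding $(e,d)$ in an effective bifinite L-domain $L$. Moreover, every computable element of $X$ is equal to $d(\ell)$ for some decidable $\ell\in L$.
\end{proposition}
\begin{proof}
We build finite posets $C_n$, monotonic maps $d_n\colon C_n\to Q_n$ and random maps $e_n\colon X\to\V C_n$ such that $d_n[e_n(x)]=k_n(x)$. The poset $C_0$ has one point. Given level $n$, let
\[
R=\{(c,q)\in C_n\times Q_{n+1}\mid d_n(c)\le q\},
\]
with the product order. Apply Lemma~\ref{lem:cover}, let $C_{n+1}=\widehat R$, and let $p_n\colon C_{n+1}\to C_n$ and $d_{n+1}$ be the two components of $r$. Then $d_n\circ p_n\le d_{n+1}$. By the definition of rounding sequences, the product $e_n(x)\otimes k_{n+1}(x)$ is supported on $R$. We may therefore define
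\[
e_{n+1}(x)=s^\dagger\bigl(e_n(x)\otimes k_{n+1}(x)\bigr).
\]
Its images by $p_n$ and $d_{n+1}$ are $e_n(x)$ and $k_{n+1}(x)$.

Let $C$ be the disjoint union of the posets $C_n$. For $c\in C_m$ and $c'\in C_n$, let $c\le c'$ if $m\le n$ and $c\le p_m(\cdots p_{n-1}(c'))$ in $C_m$. Let $L$ be the ideal completion of $C$. Define $\pi_n$ on $C$ as the identity on $C_0\cup\cdots\cup C_n$, and as the iterated projection to $C_n$ on the higher levels. These maps are monotonic, idempotent and increase to the identity, so $L$ is effective bifinite.

Let $S$ be a non-empty finite subset of $C$ below $x\in L$, and let $c\in S$ have the largest level, say $n$. If $y\le x$ is an upper bound of $S$, then so is $\pi_n(y)$, and $\pi_n(y)$ lies in the interval $[c,\pi_n(x)]$ of $C_n$. That interval is a chain. Its least element above $S$ is therefore the least upper bound of $S$ in $\dn x$. Hence $L$ is an L-domain.

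The maps $d_n$ together form a monotonic map from $C$ to $X$, which extends to a computable map $d\colon L\to X$. The valuations $e_n(x)$ increase in $\V L$, because $p_n(c)\le c$. Let $e(x)$ be their supremum. Then $e$ is computable, and $d[e(x)]=\sup_nk_n(x)=\delta_x$ by Lemma~\ref{lem:rseq}.

Finally, let $x$ be computable, and take points $q_n\in Q_n$ as in Lemma~\ref{lem:rseq}. We compute points $c_n\in C_n$ with $d_n(c_n)=q_n$ by choosing $c_{n+1}$ in $r^{-1}(c_n,q_{n+1})$. Their supremum $\ell$ satisfies $\pi_n(\ell)=c_n$, hence is decidable, and $d(\ell)=x$.
\end{proof}

\section{One-time pads}\label{sec:pad}

We now store L-domains in $\KK$. A code must reveal $J(S,x)$ as soon as it reveals all the elements of $S$. By monotonicity, it cannot commit to the value of $J(S,x)$ any earlier. We achieve this by revealing each compact element through a random key, and encrypting $J(S,x)$ with the keys of $S$. A one-time pad may not be reused, but the different arguments of a kernel are never sampled jointly, so the same keys can serve once for each argument.

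Let $L^\top$ be $L$ with a fresh, compact, largest element.

\begin{proposition}\label{prop:pad}
For every effective bifinite L-domain $L$, there are computable maps $\pad\colon L^\top\to\KK$ and $\rd\colon\KK\to L^\top$ such that $\rd\circ\pad=\id$.
\end{proposition}
\begin{proof}
We write $\#c\ge1$ for the code of the compact element $c$, and $S\le x$ when $x$ is an upper bound of $S$. If $S\le x\le x'$, then $J(S,x')\le x$, so $J(S,x)=J(S,x')$. If $S\subseteq L_n$, then $\pi_n(J(S,x))$ is still an upper bound of $S$, so $J(S,x)\in L_n$.

A \emph{query} of level $n$ is a pair $j=(S,t)$, where $S$ is a non-empty finite set of compact elements whose largest level is $n$, and $t\in L_n$. There are finitely many queries of each level. We code queries by integers, and treat all other integers as $\bot$. For $x\in L$, let $b_j(x)=1$ if $S\le x$ and $J(S,x)=t$, and $b_j(x)=0$ otherwise. By the remarks above, $b_j(x)=b_j(\pi_n(x))$, and this can be computed from the compact element $\pi_n(x)$.

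\emph{The encoder.} Draw independent fair bits $\omega_c$, one for each compact element $c$. For $x\in L$, let $u_{x,\bot}\in\UU$ be the partial function that maps $\#c$ to $\omega_c$ for every compact $c\le x$. For each query $j=(S,t)$, let $u_{x,j}$ extend it by
\begin{equation}\label{eq:pad}
u_{x,j}(0)=b_j(x)\oplus\bigoplus_{c\in S}\omega_c .
\end{equation}
Let $\pad(x)(j)$ be the law of $u_{x,j}$. Since $u_{x,\bot}\le u_{x,j}$, $\pad(x)$ is an element of $\KK$. Let $\pad(\top)$ be the largest element of $\KK$.

Let $x\le x'$ in $L$, and let $v$ be obtained from $u_{x',j}$ by erasing the keys $\omega_c$ with $c\not\le x$. If $j=\bot$ or if $S\le x$, then $v=u_{x,j}$. Otherwise, one of the keys in (\ref{eq:pad}) is hidden. Then the value at $0$ is a fair bit independent of the visible keys, both in $v$ and in $u_{x,j}$. In all cases $v$ has the law of $u_{x,j}$, and $v\le u_{x',j}$. Hence $\pad$ is monotonic.

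For each $j$ and each compact open subset $O$ of $\UU$, the number $\pad(x)(j)(O)$ depends only on $b_j(x)$ and on finitely many facts $c\le x$. It is thus a rational number that can be computed from $\pi_n(x)$, for an $n$ that can be computed from $j$ and $O$. It follows that $\pad$ is Scott-continuous and computable.

\emph{Assertions.} Let $\Def_i=\{u\in\UU\mid u(i)\ne\bot\}$. For a query $j=(S,t)$, the open set $\Def_0\cap\bigcap_{c\in S}\Def_{\#c}$ is the disjoint union of two open sets $O_{j,0}$ and $O_{j,1}$, according to the value of $u(0)\oplus\bigoplus_{c\in S}u(\#c)$.

Say that $f\in\KK$ \emph{asserts} $(j,b)$ if $f(j)(O_{j,b})>0$. Say that $x\in L$ \emph{satisfies} $(j,b)$ if $S\le x$ and $b_j(x)=b$. A \emph{witness} of $f$ is an element of $L$ that satisfies all the assertions of $f$. We call $f$ \emph{coherent} if it has a witness and $f(j)(\UU)\le1$ for every query $j$.

Incoherence is semidecidable. Indeed, let $F_n$ be the set of elements of $L_n$ that satisfy all the assertions of $f$ of level at most $n$. Then $\pi_n$ maps $F_{n+1}$, and all witnesses, into $F_n$. If no $F_n$ is empty, K\"onig's lemma provides points $c_n\in F_n$ with $\pi_n(c_{n+1})=c_n$, and their supremum is a witness. Hence $f$ has no witness if and only if some $F_n$ is empty, which can be verified from finitely many assertions.

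\emph{The decoder.} Say that $f$ \emph{accepts} a compact element $c$ of level $n$ if
\[
f(\bot)(\Def_{\#c})>1-2^{-\#c-1},\quad\text{and}\quad f(j)(\Def_0)>1/2\text{ for all queries $j$ of level $n$}.
\]
This is semidecidable, too.

Let $f$ be coherent, let $x$ be a witness of $f$, and let $j=(S,t)$ be a query such that $f$ accepts all the elements of $S$. The valuation $f(j)$ is above $f(\bot)$ and has mass at most $1$. By modularity,
\[
f(j)(O_{j,0}\cup O_{j,1})>\frac12-\sum_{c\in S}2^{-\#c-1}>0 .
\]
Thus $f$ asserts $(j,0)$ or $(j,1)$, and $x$ satisfies that assertion. It follows that $S\le x$, and that
\begin{equation}\label{eq:forced}
f\text{ asserts }((S,t),1)\quad\text{if and only if}\quad t=J(S,x).
\end{equation}

For an arbitrary $f\in\KK$, let $\Delta(f)\subseteq L^\top$ consist of:
\begin{itemize}
\item the element $\bot$;
\item every $t$ such that, for some query $(S,t)$, $f$ accepts all the elements of $S$ and asserts $((S,t),1)$;
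\item the element $\top$, if $f$ is incoherent.
\end{itemize}
If $f$ is coherent, $\Delta(f)$ is directed by (\ref{eq:forced}), because $J(S,x)$ is monotonic in $S$. Otherwise it has a largest element. Let $\rd(f)=\sup\Delta(f)$. Since $\Delta(f)$ can be enumerated from a name of $f$, the condition $c\le\rd(f)$ is semidecidable, uniformly in the compact element $c$. Therefore $\rd$ is Scott-continuous and computable.

For $x\in L$, $\pad(x)$ is coherent, with witness $x$, and accepts exactly the compact elements below $x$. By (\ref{eq:forced}), $\rd(\pad(x))$ is the supremum of the elements $J(S,x)$, which is $x$. Finally, $\pad(\top)$ is incoherent.
\end{proof}

We can now put the three steps together.

\begin{theorem}[Quotation]\label{thm:quote}
The dcpos $\KK$, $\MM$ and $\FF=[\KK\to\V\KK]$ are effective domains, and $\FF$ has a computable random encoding $(\quo,\ev)$ in $\KK$. Moreover, there is an effective bifinite L-domain $L$ such that every computable element of $\FF$ is equal to $\ev(\pad(\ell))$ for some decidable $\ell\in L$.
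\end{theorem}
\begin{proof}
By Proposition~\ref{prop:round}, Lemma~\ref{lem:rseq} and Proposition~\ref{prop:unfold}, $\KK$ is effective and has a computable random encoding $(e,d)$ in an effective bifinite domain $A$. Then $\FF$ is a computable retract of $X=[A\to\V A]$, through
\[
s(f)=e^\dagger\circ f\circ d,\qquad r(g)(x)=d[g^\dagger(e(x))].
\]
Indeed $r(s(f))(x)=d[e^\dagger(f^\dagger(d[e(x)]))]=d[e^\dagger(f(x))]=f(x)$. By the same three results, $X$ is effective and has a computable random encoding $(e',d')$ in an effective bifinite L-domain $L$. Hence $\FF$ is effective. So is $\MM$, which is a computable retract of $\FF$ through constant maps.

The domain $X$ has a largest element, the constant map with value $\top=\sup_n n\sum_{c\in A_n}\delta_c$, and it is computable. We extend $d'$ to $L^\top$ by mapping $\top$ to that element. Let
\[
\quo(f)=\pad[e'(s(f))],\qquad \ev=r\circ d'\circ\rd .
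\]
Then $\ev[\quo(f)]=r[d'[e'(s(f))]]=\delta_{r(s(f))}=\delta_f$. If $f$ is computable, Proposition~\ref{prop:unfold} gives a decidable $\ell\in L$ with $d'(\ell)=s(f)$, and then $\ev(\pad(\ell))=f$.
\end{proof}

\section{A universal type, and definability}\label{sec:univ}

\subsection{The \ISP{} calculus}

We use the following two results of Plotkin. The \emph{PCF types} are those built from $\kw{int}$ and $\kw{bool}$ using $\to$. We identify $\Z$ with $\mathbb N$ through a computable bijection.

\begin{fact}[\cite{Plotkin77}]\label{fact:plotkin}
Every computable element of a PCF type is definable in PCF extended with the parallel conditionals and the continuous existential quantifier $\exists$.
\end{fact}

\begin{fact}[\cite{Plotkin78}]\label{fact:tomega}
The denotation of every PCF type, as well as $\IR_\bot$, is a computable retract of $\UU$.
\end{fact}
Let us recall the construction. Let $(c_i)$ enumerate the compact elements, or the closed rational intervals. Let $s(x)(i)$ be $\ttt$ if $c_i\ll x$, and $\fff$ if $c_i$ and $x$ have no upper bound. Let $r(u)$ be the supremum of the elements $c_i$ such that $u(i)=\ttt$ and $u(l)=\fff$ for all $l<i$ with $c_l$ inconsistent with $c_i$. Those elements are pairwise consistent, and in the domains at hand this implies that they have a supremum.

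\begin{definition}
\ISP{} is ISPCF with the sampler $\kw{sample}[\lambda_1]$, the numerals, the constant $*$, and the following finite list of constants:
\begin{enumerate}
\item the arithmetic constants of PCF, the parallel conditionals and $\exists$;
\item two constants of types $\kw{real}\to\kw{u}$ and $\kw{u}\to\kw{real}$, which denote the retraction of Fact~\ref{fact:tomega};
\item $\kw{may}\colon D\kw{unit}\to\kw{bool}$, which maps $\nu$ to $\ttt$ if $\nu(\{*\})>0$, and to $\bot$ otherwise;
\item $\kw{quote}$ and $\kw{eval}$, which denote the maps of Theorem~\ref{thm:quote}.
\end{enumerate}
\end{definition}
All these constants are computable, as are $\kw{score}$ and $\kw{sample}[\lambda_1]$, and (\ref{eq:law}) holds. Adding further computable constants or samplers would change nothing below. From now on, \emph{definable} means denoted by a closed \ISP{} term.

\begin{lemma}\label{lem:defM}
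Every computable element of $\WW=\UU\times\MM$ is definable.
\end{lemma}
\begin{proof}
For $\UU$, this is Fact~\ref{fact:plotkin}. Let $m\in\MM$ be computable. By Theorem~\ref{thm:quote}, applied to the constant map with value $m$, we have $m=\ev(\pad(\ell))(\bot)$ for some decidable $\ell$. It remains to define $\pad(\ell)$.

The binary digits of a non-dyadic number $x\in[0,1]$ can be computed from $[x,x]\in\IR_\bot$, and under $\lambda_1$ they are independent fair bits \cite[Section~9.6]{GLJT}. Let $G(x)(j)$ be the partial function $u_{\ell,j}$ of Section~\ref{sec:pad}, where $\omega_c$ is the digit of $x$ of rank $\#c$. An entry is undefined if one of the digits it needs is. Since $\ell$ is decidable, $b_j(\ell)$ is computable from $j$, so $G$ is a computable element of type $\kw{real}\to\kw{int}\to\kw{u}$. Composing it with the constant of type $\kw{u}\to\kw{real}$ gives a computable element of a PCF type. Hence $G$ is definable, by Fact~\ref{fact:plotkin} and the constant of type $\kw{real}\to\kw{u}$. Finally, $\pad(\ell)$ is the denotation of
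\[
\lambda j.\;\bind{x}{\kw{sample}[\lambda_1]}\ret(G\,x\,j).\qedhere
\]
\end{proof}
In particular $\top\in\MM$ is definable. It is computable, being the supremum of the valuations $n\sum_{i\le n}\delta_{b_i}$, where $(b_i)$ is the basis of $\KK$.

\subsection{The retractions}

We write $X\lhd Y$ if $X$ is a retract of $Y$ through definable maps. This relation is transitive, and is preserved by $\times$, $+$, $\to$ and $\V$, in all arguments. We write $X\preceq Y$ if there are definable maps $s\colon X\to\V Y$ and $r\colon Y\to\V X$ such that $r^\dagger\circ s=\eta$. This relation is transitive and contains $\lhd$. Moreover,
\begin{equation}\label{eq:kleisli}
X\preceq Y\quad\text{implies}\quad\V X\lhd\V Y\ \text{ and }\ [X\to\MM]\lhd[Y\to\MM].
\end{equation}
For the first claim, use $s^\dagger$ and $r^\dagger$. For the second one, use $f\mapsto f^\dagger\circ r$ and $g\mapsto g^\dagger\circ s$.

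\begin{proposition}\label{prop:closure}
We have $X\lhd\WW$, through computable maps, when $X$ is the denotation of a base type, $\WW\times\WW$, $(\WW+\WW)_\bot$, $\V\WW$ or $[\WW\to\WW]$.
\end{proposition}
\begin{proof}
In what follows, $\V$ and $[\_\to Y]$ are only applied to effective domains. Hence all the dcpos are presented, all valuations are minimal, and all the maps are computable by Fact~\ref{fact:comp}. Clearly $\UU\lhd\WW$ and $\MM\lhd\WW$.

\emph{Base types.} By Facts~\ref{fact:plotkin} and~\ref{fact:tomega}, every PCF type is a definable retract of $\UU$, and $\IR_\bot\lhd\UU$. We have $\Eval{\kw{unit}}\lhd\TT$ through $x\mapsto\kw{may}(\ret x)$ and $b\mapsto\ite b{*}{*}$. The case of $\kw{void}$ is trivial.

\emph{Products and sums.} Theorem~\ref{thm:quote} gives $\FF\preceq\KK$. It also gives $\FF\lhd\MM$, through $\kw{quote}$ and
\[
\nu\mapsto\lambda x.\;\bind c\nu\kw{eval}\;c\;x .
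\]
Next, $\MM\times\MM\lhd\FF$ through
\begin{align*}
\langle m_1,m_2\rangle&\mapsto\lambda x.\;\bind u{x\,\bot}\ite{u\,0}{m_1}{m_2},\\
f&\mapsto\langle f(\lambda j.\ret\lambda n.\ttt),\;f(\lambda j.\ret\lambda n.\fff)\rangle .
\end{align*}
Hence $\MM\times\MM\lhd\MM$ and $\MM\times\MM\preceq\KK$. Similarly, $\UU\times\UU\lhd[\TT\to\UU]\lhd\UU$. Therefore $\WW\times\WW\lhd\WW$. Using tags, $(\WW+\WW)_\bot\lhd\TT\times\WW\times\WW\lhd\WW$.

\emph{Valuations.} We have $\WW\preceq\MM\times\MM$ through
\begin{align*}
\langle u,m\rangle&\mapsto\ret\langle\ret(\lambda j.\ret u),\,m\rangle,\\
\langle m',m\rangle&\mapsto\bind x{m'}\bind u{x\,\bot}\ret\langle u,m\rangle .
\end{align*}
Hence $\WW\preceq\KK$. By (\ref{eq:kleisli}), $\V\WW\lhd\MM$ and $[\WW\to\MM]\lhd\FF\lhd\MM$.

\emph{Functions.} Since $[\WW\to\WW]\cong[\WW\to\UU]\times[\WW\to\MM]$, it remains to deal with $[\WW\to\UU]$. Let $f$ belong to the latter. Since $\TT$ is flat, $f\langle u,m\rangle\,n$ is either $\bot$ or $f\langle u,\top\rangle\,n$. Accordingly, we map $f$ to the pair of
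\[
g=\lambda u.\,f\langle u,\top\rangle\qquad\text{and}\qquad h=\lambda\langle w,n\rangle.\;\ite{f\,w\,n}\top\top,
\]
and we recover it from $\langle g,h\rangle$ as
\[
\lambda w.\lambda n.\;\ite{\kw{may}(\bind x{h\langle w,n\rangle}\ret{*})}{g\,(\pi_1w)\,n}\bot .
\]
Thus $[\WW\to\UU]\lhd[\UU\to\UU]\times[\WW\times\Z_\bot\to\MM]$. The first factor is a definable retract of $\UU$. The second one is a definable retract of $[\WW\to\MM]$, hence of $\MM$.
\end{proof}

\subsection{Universality and full abstraction}

\begin{theorem}[Universality]\label{thm:univ}
For every type $\tau$, $\Eval\tau$ is an effective domain, and $\Eval\tau\lhd\WW$ through computable maps. An element of $\Eval\tau$ is definable if and only if it is computable.
\end{theorem}
\begin{proof}
We prove the first sentence by induction on $\tau$. By induction hypothesis, the immediate subtypes of $\tau$ are effective domains. Hence $\Eval\tau$ is presented, and $\Eval{D\sigma}=\V\Eval\sigma$ if $\tau=D\sigma$. Applying the type constructor to the retractions of the subtypes, and then Proposition~\ref{prop:closure}, we obtain definable, computable maps $s_\tau\colon\Eval\tau\to\WW$ and $r_\tau\colon\WW\to\Eval\tau$ with $r_\tau\circ s_\tau=\id$. By Fact~\ref{fact:comp}, $\Eval\tau$ is effective.

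Fact~\ref{fact:comp} now applies at all types, and shows that every term has a computable denotation. Conversely, if $x$ is computable, then so is $s_\tau(x)$. By Lemma~\ref{lem:defM}, $s_\tau(x)$ is definable, hence so is $x=r_\tau(s_\tau(x))$.
\end{proof}

The \emph{weight} of a closed term $P\colon D\kw{unit}$ is $\mathrm{wt}(P)=\Eval P(\{*\})$. The proof above is uniform, so a single algorithm enumerates the rational numbers below $\mathrm{wt}(P)$, given $P$. For ISPCF terms with strictly observable first-order constants, $\mathrm{wt}(P)$ is the operational weight of termination, by the adequacy theorem of \cite[Section~10.2]{GLJT}.

\begin{corollary}[Full abstraction]\label{cor:fa}
Let $M$ and $N$ be closed \ISP{} terms of type $\tau$. Then $\Eval M\le\Eval N$ if and only if $\mathrm{wt}(PM)\le\mathrm{wt}(PN)$ for every closed \ISP{} term $P\colon\tau\to D\kw{unit}$.
\end{corollary}
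\begin{proof}
One direction is monotonicity. If $\Eval M\not\le\Eval N$, some set $O_i$ of the presentation contains $\Eval M$ and not $\Eval N$. The map that sends $O_i$ to $\delta_*$ and its complement to $0$ is computable. It is therefore denoted by some term $P$, and $\mathrm{wt}(PM)=1>0=\mathrm{wt}(PN)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. As always with universal domains \cite{Scott76}, we also obtain solutions of recursive type equations.

\begin{corollary}
The retracts of $\WW$ form a Cartesian closed category of domains that is closed under lifted sums and under $\V$. For every type expression $\tau(\alpha)$, in which $\alpha$ may occur with either variance, the equation $X\cong\Eval\tau(X)$ has a solution that is the image of a definable idempotent on $\WW$.
\end{corollary}
\begin{proof}
The first claim follows from Proposition~\ref{prop:closure}. The retractions of that proposition turn $\tau$ into a definable operator $\hat\tau$ on $[\WW\to\WW]$. It maps every idempotent with image $X$ to an idempotent with image isomorphic to $\Eval\tau(X)$. The least fixed point of $\hat\tau$ is a supremum of a chain of idempotents, hence is idempotent, and its image is a solution.
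\end{proof}

\section{First-order distributions, and subprobabilities}\label{sec:limits}

\subsection{What goes wrong with $\UU\times\V\UU$}

In the deterministic case, a first-order type is universal. One might therefore expect $\kw{u}\times D\kw{u}$ to be universal here. It is not, and neither is $\sigma\times D\sigma'$ for any types $\sigma$ and $\sigma'$ without $D$, since those denote bounded-complete domains.

\begin{proposition}\label{prop:neg}
Let $B$ and $B'$ be bounded-complete domains. Then $\KK$ is not a retract of $B'\times\V B$.
\end{proposition}
\begin{proof}
Let $L$ consist of the chain $0<1<\cdots<\infty$ and of the finite and infinite binary words $w$ under the prefix order, with $n\le w$ if $n\le|w|$. This is an effective bifinite L-domain. Let $o$ be the empty word. By Proposition~\ref{prop:pad}, it suffices to refute the existence of maps $\langle s',s\rangle\colon L^\top\to B'\times\V B$ and $r$ such that $r\circ\langle s',s\rangle=\id$.

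Since $o$ is compact, there are a simple valuation $\alpha=\sum_{i=1}^k\alpha_i\delta_{a_i}\ll s(o)$ and $\eps>0$ such that $o\le r(s'(o),\alpha^\eps)$, where $\alpha^\eps=\sum_i\max(\alpha_i-\eps,0)\delta_{a_i}$. Write $s(\infty)$ as the supremum of a chain of simple valuations $\beta_m\ll s(\infty)$. By the splitting lemma, $\beta_m$ is the image of Lebesgue measure on an interval $[0,T_m[$ by a step function $b_m$, where $T_m\le T_{m+1}$ and $b_m\le b_{m+1}$ on $[0,T_m[$.

Let $\mathcal G$ be the weak$^*$ compact set of tuples $g\in L^\infty([0,\infty[)^k$ such that $g_i\ge0$, $\sum_ig_i\le1$ and $\int g_i\le\alpha_i$. Call $g$ \emph{$m$-admissible} if each $g_i$ vanishes at almost all $t<T_m$ for which $b_m(t)$ and $a_i$ have no upper bound. For such a $g$, we define the simple valuation
\[
\Gamma_m(g)=\int_0^{T_m}\Bigl(\sum_ig_i(t)\,\delta_{b_m(t)\vee a_i}+\bigl(1-\sum_ig_i(t)\bigr)\delta_{b_m(t)}\Bigr)\,dt .
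\]
For each infinite word $w$, let $\mathcal G_{w,m}$ be the set of $m$-admissible $g\in\mathcal G$ such that
\begin{equation}\label{eq:gamma}
\Gamma_m(g)+\sum_i\Bigl(\alpha_i-\int_0^{T_m}g_i\Bigr)\delta_{a_i}\le s(w).
\end{equation}
This set is weak$^*$ closed. It decreases with $m$, since the left-hand side of (\ref{eq:gamma}) increases with $m$.

It is also non-empty. Indeed $\alpha,\beta_m\ll s(w)$, so some simple valuation $\gamma\le s(w)$ is above both. By the splitting lemma, $\gamma$ is the image of Lebesgue measure on a longer interval by a step function $c$ with $c\ge b_m$ on $[0,T_m[$. By the splitting lemma again, there are disjoint sets $A_i$ of measure $\alpha_i$ on which $c\ge a_i$. Their indicator functions form an element of $\mathcal G_{w,m}$.

By compactness, there is a tuple $g^w$ in $\bigcap_m\mathcal G_{w,m}$. There are uncountably many infinite words and $L^1$ is separable, so there are words $w\ne w'$ with $\|g^w_i-g^{w'}_i\|_1\le\eps$ for all $i$. Let $g_i=\min(g_i^w,g_i^{w'})$, and
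\[
\zeta_m=\Gamma_m(g)+\sum_i\max\Bigl(\alpha_i-\eps-\int_0^{T_m}g_i,\;0\Bigr)\delta_{a_i}.
\]
Then $\zeta_m$ is above $\beta_m$ and $\alpha^\eps$. By (\ref{eq:gamma}), it is below $s(w)$ and $s(w')$. Let $x_m=r(s'(w)\wedge s'(w'),\zeta_m)$. We have $o\le x_m\le w,w'$, so $x_m$ is a common prefix of $w$ and $w'$. On the other hand, $x_m\ge r(s'(\infty),\beta_m)$, and the latter increases to $\infty$. Hence the words $x_m$ are arbitrarily long, which contradicts $w\ne w'$.
\end{proof}

\subsection{Subprobability valuations}

The largest valuation was used to decode incoherent kernels, and it is missing from the subprobability powerdomain $\V_{\le1}$ of Jones and Plotkin \cite{JP}. Sections~\ref{sec:round} and~\ref{sec:unfold} still provide a universal domain there. Gunter \cite{Gunter} built a bifinite domain $\BB$ of which every bifinite domain, in our pointed and countably based sense, is a retract.

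\begin{proposition}\label{prop:sub}
Let $Y=\V_{\le1}\BB$. Then $\Z_\bot$, $Y\times Y$, $[Y\to Y]$ and $\V_{\le1}Y$ are retracts of $Y$. Hence so is every domain built from $\Z_\bot$ using $\times$, $\to$ and $\V_{\le1}$.
\end{proposition}
\begin{proof}
Rounding only produces elements below its input. The rounding sequence of $[\BB\to\V\BB]$ therefore restricts to the Scott-closed subset $F=[\BB\to Y]$. By Proposition~\ref{prop:unfold}, $F$ has a random encoding in a bifinite domain, hence in $\BB$. As in Proposition~\ref{prop:closure}, $F$ is then a retract of $Y$.

Since $\TT$ is a retract of $\BB$, both $Y$ and $Y\times Y$ are retracts of $F$. In particular $Y$ has a random encoding in $\BB$. The maps used for (\ref{eq:kleisli}) then make $\V_{\le1}Y$ a retract of $Y$, and $[Y\to Y]$ a retract of $F$. Finally, $\Z_\bot$ is a retract of $\V_{\le1}\Z_\bot$, hence of $Y$: map $\nu$ to the integer of probability $>1/2$ if there is one, and to $\bot$ otherwise.
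\end{proof}

\section{Related work}\label{sec:related}

The closest works are those on the problem of Jung and Tix \cite{JT98}. Chen, Kou and Lyu \cite{CKL} built a Cartesian closed category of domains closed under $\V_{\le1}$, and Xi, Shen and Zhao \cite{XSZ} showed that $\V_{\le1}$ preserves pointed FS-domains. We do not use their theorems, but Section~\ref{sec:round} owes three ideas to \cite{CKL}: randomized grid rounding along the generators of the order, margins that decrease geometrically with the size of a lower set, and the approximation of functions by sampling at finitely many points. We are not aware of an earlier universal domain for either powerdomain at higher types, nor of a definability theorem for the computable elements of these models.

Goubault-Larrecq \cite{GL15,GL19} proved full abstraction for domain-theoretic models that combine probabilistic with non-deterministic choice, using statistical termination testers. Our $\kw{may}$ is the simplest such tester. Ehrhard, Pagani and Tasson \cite{EPT} proved that probabilistic coherence spaces are equationally fully abstract for discrete probabilistic PCF, with no added constants. They point out that definable elements are sparse in that model. Di Gianantonio and Edalat \cite{DGE} stay within Scott domains by replacing valuations with random variables.

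Deriving universality and full abstraction from a universal type is a classical method, surveyed by Longley \cite{Longley}. Random encodings are an order-theoretic counterpart of Milyutin's lemma \cite{Milyutin}, which encodes the points of a compact metric space by random points of Cantor space. The poset $\widehat R$ of Lemma~\ref{lem:cover} is an ordered variant of the mod $2$ homology cover of a graph, used for instance in \cite{AGS}. The monotonicity of $\pad$ is the perfect secrecy of the one-time pad \cite{Shannon}.

\section{Conclusion}\label{sec:conc}

The domain-theoretic semantics of ISPCF has a universal type, and finitely many computable constants define all its computable elements at all types. The reason is that higher-order kernels have first-order codes, provided that the codes are allowed to be random.

Several questions remain. We do not know whether the subprobability model has a universal \emph{type}, as opposed to the universal domain of Proposition~\ref{prop:sub}. Our $\kw{quote}$ is computable but far from efficient, and it would be interesting to replace it by simpler primitives with a direct operational semantics. Finally, we do not know whether $\kw{u}\times\kw{k}$, which has no nested distribution types, is already universal.

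\end{document}
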